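\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\E{{\bf E}}
\def\SL{{\rm SL}}
\def\SO{{\rm SO}}
\def\cum{{\rm cum}}
\def\diag{{\rm diag}}
\def\avg{\mathop{\rm avg}}
\def\la{\langle}
\def\ra{\rangle}
\title{A central limit theorem for actions of groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a discrete subgroup of $\SL_k(\RR)$, acting on a finite volume quotient of $\SL_N(\RR)$ through many diagonal copies of its standard representation. Let $f$ be a smooth function of mean zero with bounded derivatives. We show that $|F|^{-1/2}\sum_{\gamma\in F}f(\gamma x)$ is close to a Gaussian variable whenever the numbers $\log\|\gamma\|$, $\gamma\in F$, are not concentrated on intervals of length one. No restriction on the growth of $H$ is needed. This yields the central limit theorem for word balls in free and hyperbolic groups, for Riemannian balls in lattices of $\SL_k(\RR)$, $k\ge3$, and for all F\o lner sequences in a class of solvable groups of exponential growth. The high moments of these sums may tend to infinity.
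\end{abstract}
Key words: central limit theorem, group actions, exponential growth, multiple mixing, homogeneous spaces.\\
2020 Mathematics Subject Classification. Primary 37A17, 60F05. Secondary 37A25, 22E40.

\section{Introduction.}

{\bf 1.1. Preliminaries.}
Let a countable group $H$ act on a probability space $(X,\mu)$, let $f$ have mean zero, and let $F_n$ be finite subsets of $H$. The central limit problem asks whether
\begin{equation}\tag{1.1}
S_n(x)=|F_n|^{-1/2}\sum_{\gamma\in F_n}f(\gamma x)
\end{equation}
is asymptotically Gaussian. For one-parameter actions the subject begins with Sinai's theorem on geodesic flows [Si]. For commuting endomorphisms of compact groups, see [CC].

Bj\"orklund and Gorodnik [BG, Theorem 1.1] proved the central limit theorem (CLT) along F\o lner sequences for every action that is exponentially mixing of all orders, provided that the group has {\it subexponential growth}. Their Theorem 1.5 allows any group, but it imposes a sparseness condition on $F_n$ which word balls in groups of exponential growth do not satisfy. The growth assumption cannot simply be dropped. Gorodnik and Ram\'{\i}rez [GR] found actions of rank one Lie groups that are exponentially mixing of all orders and violate the CLT (see also [Go, \S7]).

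This leaves the question whether a smooth action of a group of exponential growth can satisfy the CLT along balls, or along all F\o lner sequences. To our knowledge no example was known, even for the spherical sums of a free group, whose law of large numbers is the Nevo--Stein theorem [NS]. One obstacle is that the high moments of $S_n$ can diverge (Remark 1 below). So the method of cumulants is not available.

We answer the question affirmatively for a large class of homogeneous actions, using correlations of order at most four. The sum is cut into blocks of separated frequencies, and the conditional variances of the blocks are controlled by fourth moments. This technique belongs to the theory of lacunary series ([PS], [Be]), and Levin [Le] applied it to sums indexed by units of a number field. Here frequencies are measured along a unipotent subgroup normalized by $H$, and averages over that subgroup replace conditional expectations. The mixing estimates of \S\S2.1--2.2 adapt arguments from [HT, Ch.~V], [BEG] and [BG]. We prove them in full, because we need exponents that grow linearly with the number of copies of $H$.\\

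{\bf 1.2. The actions.}

Fix $k\ge2$ and $m\ge1$, and put $d=k+1$. Let
$$L=L_1\times\cdots\times L_m,\qquad L_i=\SL_{k+2}(\RR).$$
We assume that $L$ acts smoothly on a manifold $X$, preserves a probability measure $\mu$, and that {\it each $L_i$ acts ergodically}. By Moore's ergodicity theorem, this holds in the following cases:

(a) $X=\SL_N(\RR)/\Gamma$, where $\Gamma$ is any lattice, $N\ge(k+2)m$, and $L$ is block diagonal;

(b) $X=L/\SL_{k+2}(\cO_K)$, where $K$ is a totally real field of degree $m$.

\noindent In (a), $X$ may be compact, or it may be the space of unimodular lattices.

We regard $\SL_d(\RR)$ as a subgroup of $L$ through $h\mapsto(\diag(h,1),\dots,\diag(h,1))$. Inside $\SL_d(\RR)$ we identify $\gamma\in\SL_k(\RR)$ with $\diag(\gamma,1)$, and we put
$$u(v)=\begin{pmatrix}I_k&v\\0&1\end{pmatrix},\quad v\in\RR^k,\qquad\text{so that}\qquad\gamma u(v)=u(\gamma v)\gamma .$$
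In this way every subgroup of $\SL_k(\RR)$ acts on $X$.

We write $\E[f]=\int f\,d\mu$ and $(f\circ g)(x)=f(gx)$. Let $\cA$ be the algebra of smooth real functions on $X$ that are bounded, together with all their derivatives along the Lie algebra of $L$. It contains the constants and $C_c^\infty(X)$. Let $\cA_0=\{f\in\cA:\E[f]=0\}$.\\

{\bf 1.3. Weighted sums and their scales.}

Let $\|g\|$ be the Euclidean operator norm, and let $\la g\ra=\max(\|g\|,\|g^{-1}\|)$. On special linear groups $\la g\ra\ge1$ and $\la gh\ra\le\la g\ra\la h\ra$. Let $H\subset\SL_k(\RR)$ be a discrete subgroup, and let $\delta>0$ satisfy
\begin{equation}\tag{1.2}
\#\{\gamma\in H:\la\gamma\ra\le T\}=O(T^\delta),\qquad T\ge1 .
\end{equation}
{\it One can always take $\delta=k^2$.} Indeed, the translates by $H$ of a small neighbourhood of the identity are disjoint. The Haar measure of $\{\|g\|\le T\}$ is proportional to the Lebesgue measure of the cone $\{tg:0<t\le1,\ \|g\|\le T\}$, which is $O(T^{k^2})$.

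For $f\in\cA_0$ and a finitely supported $w:H\to\RR$, put
$$S(w,f)=\sum_{\gamma\in H}w(\gamma)\,f\circ\gamma,\qquad\|w\|_p=\Big(\sum_{\gamma\in H}|w(\gamma)|^p\Big)^{1/p}.$$
Given a subspace $W\neq\{0\}$ of $\RR^k$, define the {\it scale} of $\gamma$ and the {\it concentration} of $w$ by
\begin{equation}\tag{1.3}
\lambda(\gamma)=\log\max_{v\in W,\,|v|=1}|\gamma v|,\qquad
\kappa(w,W)=\sup_{t\in\RR}\sum_{t\le\lambda(\gamma)<t+1}w(\gamma)^2 .
\end{equation}
For $W=\RR^k$ we have $\lambda(\gamma)=\log\|\gamma\|$.

The $O$-constants may depend on $k,m,H$ and $f$. In Theorem 1 and its proof they are independent of $w$ and $W$. We denote the standard normal distribution function by $\Phi$.\\

{\bf 1.4. Statement of the results.}\\

{\bf Theorem 1.} {\it There is an absolute constant $C_0$ with the following property. Suppose that $m\ge C_0\delta$, $f\in\cA_0$ and $\|w\|_2=1$. Put $S=S(w,f)$, $\sigma^2=\E[S^2]$ and $\kappa=\kappa(w,W)$. Then $\sigma=O(1)$,
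\begin{equation}\tag{1.4}
\E[e^{i\tau S}]=e^{-\sigma^2\tau^2/2}+O\big(\kappa^{1/5}(|\tau|+|\tau|^3)\big),\qquad\tau\in\RR,
\end{equation}
and, if $\sigma>0$,
\begin{equation}\tag{1.5}
\sup_t|\mu\{S<t\sigma\}-\Phi(t)|=O(\sigma^{-1}\kappa^{1/20}).
\end{equation}
Moreover, every $f\in\cA_0$ has a translate $f\circ u(v)$ for which $\sigma^2\ge\frac12\E[f^2]$, simultaneously for all $w$ with $\|w\|_2=1$.}\\

Thus a single space $X$, with $m\ge C_0k^2$, serves for all discrete subgroups of $\SL_k(\RR)$. In the next three theorems we keep the assumptions $m\ge C_0\delta$ and $f\in\cA_0$. The sum $S_n$ is given by (1.1), and
$$\sigma_n^2=\E[S_n^2],\qquad c(g)=\E[f\cdot f\circ g].$$

Recall that $H$ is {\it strongly irreducible} if it preserves no finite union of non-zero proper subspaces. It is {\it proximal} if some element has a unique eigenvalue of largest modulus, counted with multiplicity. Zariski dense subgroups of $\SL_k(\RR)$ have both properties.\\

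{\bf Theorem 2.} {\it Let $H$ be non-elementary word hyperbolic, strongly irreducible and proximal. Let $F_n$ be the sphere, or the ball, of radius $n$ for any finite symmetric generating set. If $\liminf\sigma_n>0$, then $S_n/\sigma_n$ converges in distribution to the standard normal law.

Suppose in addition that $H$ is free of rank $r\ge2$, that $F_n$ is the sphere for a free basis, and put $q=2r-1$. Then for every $f\in\cA_0$ the sum $S_n$ converges in distribution to the normal law with mean zero and variance}
$$\sigma_\infty^2=c(e)+\frac{q-1}{q+1}\sum_{j\ge1}q^{-j}\sum_{|g|=2j}c(g)\ \ge\ \frac1{12}\E[f^2].$$

{\bf Theorem 3.} {\it Let $H$ be a lattice in $\SL_k(\RR)$, $k\ge3$. Let $F_n$ be the Riemannian ball $\{\gamma\in H:\sum_i\log^2s_i(\gamma)\le n^2\}$, where $s_i(\gamma)$ are the singular values. Then, whenever $\sigma_n>0$,}
$$\sup_t|\mu\{S_n<t\sigma_n\}-\Phi(t)|=O(\sigma_n^{-1}n^{-1/40}).$$

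{\bf Theorem 4.} {\it Let $H$ be amenable. Suppose that there is $v\ne0$ with $\gamma v=\chi(\gamma)v$ for all $\gamma\in H$, where $|\chi|$ is not identically $1$. Then, along every left F\o lner sequence $(F_n)$, the sum $S_n$ converges in distribution to the normal law with mean zero and variance $\sum_{g\in H}c(g)$.}\\

Theorem 4 applies to $\cO_{K'}\rtimes\mathfrak U$ in its usual affine embedding, where $K'$ is a totally real field of degree $k-1\ge2$ and $\mathfrak U$ is its group of totally positive units. These groups have exponential growth, and for $k=3$ they are lattices in Sol. It also applies to any amenable discrete linear group with a non-zero homomorphism $\phi$ to $\ZZ$, after the block $\diag(2^{\phi},2^{-\phi})$ is added to the embedding.\\

{\bf Remark 1.} In Theorem 2, let $H\subset\SL_k(\ZZ)$ be free and let $X=\SL_N(\RR)/\SL_N(\ZZ)$. The identity coset $x_0$ is fixed by $H$. Words of length $n$ expand distances by at most $e^{O(n)}$. If $f(x_0)\ne0$, it follows that $|S_n|\ge\frac12|f(x_0)||F_n|^{1/2}$ on a neighbourhood of $x_0$ of measure $e^{-O(n)}$. Hence $\E[S_n^{2p}]\to\infty$ for every large $p$, although $S_n$ is asymptotically Gaussian.\\

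{\bf Remark 2.} The constant $C_0$ is effective but very large, and we do not determine the least admissible $m$. Theorem 1 gives nothing when $\kappa$ stays bounded away from zero. In particular, it does not decide the CLT for the norm balls $\{\|\gamma\|\le T\}$ of a lattice, or for the Birkhoff sums of one unipotent element.

\section{Proofs of the theorems}

{\bf 2.1. Correlations of two functions.}

Fix a basis of the Lie algebra of $L$. For $f\in\cA$, let $\cN(f)$ be the maximum of $\sup|Y_1\cdots Y_jf|$ over $0\le j\le m$ and basis elements $Y_1,\dots,Y_j$. We have $Y(f\circ g)=(({\rm Ad}(g)Y)f)\circ g$. Together with the Leibniz rule, this gives, for $g=(g_1,\dots,g_m)\in L$,
\begin{equation}\tag{2.1.1}
\cN(f_1f_2)=O(\cN(f_1)\cN(f_2)),\qquad\cN(f\circ g)=O\big(\max_i\la g_i\ra^{2m}\cN(f)\big).
\end{equation}
In \S\S2.1--2.2 the $O$-constants depend only on $k$, $m$ and the basis.

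For $y\in\RR^d$ and $s\in\RR^m$, let $U(s,y)\in L$ be the element whose $i$-th component is $\left(\begin{smallmatrix}I_d&s_iy\\0&1\end{smallmatrix}\right)$. These elements commute, and
\begin{equation}\tag{2.1.2}
hU(s,y)=U(s,hy)h,\qquad h\in\SL_d(\RR).
\end{equation}

{\bf Theorem A.} [HM] {\it If a unitary representation of $\SL_{k+2}(\RR)$ has no non-zero invariant vector, then its matrix coefficients vanish at infinity.}\\

{\bf Lemma 1.} {\it For $f\in\cA_0$,}
$$\E[f\cdot f\circ U(s,y)]=O\Big(\cN(f)^2\prod_{i=1}^m(1+|s_i||y|)^{-1/2}\Big).$$

{\bf Proof.} Conjugating by an element of $\SO(d)$ and rescaling $s$, we may assume that $y$ is the last coordinate vector $e_d$. Then the $i$-th component of $U(s,y)$ is the matrix $\left(\begin{smallmatrix}1&s_i\\0&1\end{smallmatrix}\right)$ in the copy of $\SL_2(\RR)$ that occupies the last two coordinates of $L_i$.

Let $V_i\cong\RR^2$ be the group of unipotent matrices in $L_i$ whose off-diagonal entries lie in the last two rows of the first column. The above $\SL_2(\RR)$ normalizes $V_i$ and acts on it in the standard way.

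Let $\pi$ be the representation of $L$ on the complex square integrable functions of mean zero. Let $\Pi$ be the projection valued spectral measure of $V_1\times\cdots\times V_m$ on $(\RR^2)^m$. By Theorem A, $V_i$ has no invariant vector, so $\Pi\{\xi_i=0\}=0$. For $g\in\SL_2(\RR)^m$ we have $\pi(g)\Pi(B)=\Pi(g^*B)\pi(g)$, where $g^*$ is the inverse transpose.

Let $\varphi,\psi$ be unit eigenvectors of $\SO(2)^m$. The probability measure $\|\Pi(\cdot)\varphi\|^2$ is $\SO(2)^m$-invariant. Under it, the arguments of $\xi_1,\dots,\xi_m$ are therefore independent and uniform. The same holds for $\psi$.

Let $a=(\diag(e^{t_i},e^{-t_i}))_{i\le m}$ with $t_i\ge0$, and put
$$A_i=\{(x,x'):|x'|\le e^{-t_i}|x|\},\qquad A_i'=\{(x,x'):|x|\le e^{-t_i}|x'|\}.$$
Each of these double sectors occupies a proportion at most $e^{-t_i}$ of all directions, and $a^*$ maps the complement of $A_i$ into $A_i'$. For $I\subset\{1,\dots,m\}$, let $B_I$ be the set on which $\xi_i\in A_i$ exactly for $i\in I$. Then
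$$|(\pi(a)\varphi,\psi)|\le\sum_I\|\Pi(B_I)\varphi\|\,\|\Pi(a^*B_I)\psi\|\le\sum_I\prod_{i\in I}e^{-t_i/2}\prod_{i\notin I}e^{-t_i/2}.$$
By the singular value decomposition, $|(\pi(g)\varphi,\psi)|\le2^m\prod_i\|g_i\|^{-1/2}$ for all $g\in\SL_2(\RR)^m$.

Finally, expand $f=\sum_{\nu\in\ZZ^m}f_\nu$ into eigenvectors of $\SO(2)^m$. By the Cauchy--Schwarz inequality,
$$\sum_\nu\|f_\nu\|_2=O\Big(\Big(\sum_\nu\prod_{i}(1+\nu_i^2)\|f_\nu\|_2^2\Big)^{1/2}\Big)=O(\cN(f)),$$
since at most one derivative in each factor is involved. As $\|\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)\|\ge(1+|s|)/2$, the lemma follows. \qed\\

{\bf 2.2. Correlations of three and four functions.}

Put $\alpha_1=1$ and $\alpha_r=\alpha_{r-1}/(8r)$. In particular, $\alpha_2=1/16$.\\

{\bf Lemma 2.} {\it Let $1\le r\le4$, $f_j\in\cA$, $h_j\in\SL_d(\RR)$ and $\Delta\ge1$. If $\la h_ih_j^{-1}\ra\ge\Delta$ for all $i\ne j$, then}
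$$\E\Big[\prod_{j=1}^rf_j\circ h_j\Big]=\prod_{j=1}^r\E[f_j]+O\Big(\Delta^{-\alpha_rm}\prod_{j=1}^r\cN(f_j)\Big).$$

{\bf Proof.} The cases $r=1$ and $\Delta=1$ are trivial, and we use induction on $r$. Write $f_j=\E[f_j]+(f_j-\E[f_j])$ and expand. By the induction hypothesis, it suffices to treat $f_j\in\cA_0$ with $\cN(f_j)\le1$.

Put $\beta=\alpha_{r-1}/(2r)\le1/4$ and $\Lambda=\Delta^\beta$. Some pair satisfies $\|h_ih_j^{-1}\|\ge\Delta$, so there is $y\ne0$ with $|h_iy|\ge\Delta|h_jy|$. After rescaling $y$ and renumbering, we have
$$|h_1y|=\Lambda,\qquad|h_jy|\le\Lambda\quad(1\le j\le r),\qquad|h_ry|\le\Lambda/\Delta .$$
Let
$$\varphi=f_r\circ h_r,\qquad\psi=\prod_{j<r}f_j\circ h_j,\qquad AG=\avg_{s\in[-1,1]^m}G\circ U(s,y).$$
The operator $A$ is a self-adjoint contraction of $L^2(\mu)$.

By (2.1.2), $(I-A)^m\varphi$ is an average of $m$-fold differences of $f_r$ along the commuting elements $U(s,h_ry)$, composed with $h_r$. Such a difference is an integral of an $m$-th derivative of $f_r$ in directions of length $O(|h_ry|)$. Hence $\sup|(I-A)^m\varphi|=O((\Lambda/\Delta)^m)$. Since $I=(I-A)^m+Q(A)A$ for a polynomial $Q$ depending only on $m$, we get
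\begin{equation}\tag{2.2.1}
\E[\varphi\psi]=O\big(\Delta^{-m/2}+\|A\psi\|_2\big).
\end{equation}

Again by (2.1.2),
$$\|A\psi\|_2^2=\avg_{s,s'\in[-1,1]^m}\E\Big[\prod_{j<r}G_j\circ h_j\Big],\qquad G_j=f_j\cdot f_j\circ U(s-s',h_jy).$$
From (2.1.1), $\cN(G_j)=O(\Lambda^{2m})$. The induction hypothesis shows that the last expectation equals
$$\prod_{j<r}\E[G_j]+O\big(\Delta^{-\alpha_{r-1}m}\Lambda^{2m(r-1)}\big)=\prod_{j<r}\E[G_j]+O(\Delta^{-2\beta m}).$$
All factors $\E[G_j]$ are bounded. By Lemma 1, the average of $|\E[G_1]|$ over $s,s'$ is $O(\Lambda^{-m/2})$. Thus $\|A\psi\|_2=O(\Delta^{-\beta m/4})$. Since $\beta/4=\alpha_r$, (2.2.1) completes the induction. \qed\\

For functions of mean zero, write
\begin{multline*}
\cum(G_1,G_2,G_3,G_4)=\E[G_1G_2G_3G_4]-\E[G_1G_2]\E[G_3G_4]\\-\E[G_1G_3]\E[G_2G_4]-\E[G_1G_4]\E[G_2G_3].
\end{multline*}
Put $\theta=\alpha_4/16$ and $\alpha=\alpha_4\theta^6/2$.\\

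{\bf Lemma 3.} {\it Let $f\in\cA_0$, $h_1,\dots,h_4\in\SL_d(\RR)$ and $D=\max_{i,j}\la h_ih_j^{-1}\ra$. Then}
$$\cum(f\circ h_1,\dots,f\circ h_4)=O(D^{-\alpha m}\cN(f)^4).$$

{\bf Proof.} We may assume that $D>1$ and $\cN(f)\le1$. One of the seven intervals $(D^{\theta^{l+1}},D^{\theta^l}]$, $0\le l\le6$, contains none of the six numbers $\la h_ih_j^{-1}\ra$, $i<j$. Necessarily $l\ge1$. Put $R=D^{\theta^l}$.

Since $R^{2\theta}\le R$, the condition $\la h_ih_j^{-1}\ra\le R^\theta$ is an equivalence relation on $\{1,2,3,4\}$. It has at least two classes, and $\la h_ih_j^{-1}\ra>R$ for inequivalent $i,j$.

Choose a representative $j_C$ of each class $C$. For $J\subset\{1,2,3,4\}$,
$$\prod_{j\in J\cap C}f\circ h_j=\Big(\prod_{j\in J\cap C}f\circ(h_jh_{j_C}^{-1})\Big)\circ h_{j_C}.$$
By (2.1.1), the function in brackets has norm $\cN$ of size $O(R^{2\theta m|J\cap C|})$. Applying Lemma 2 to these functions, we obtain
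$$\E\Big[\prod_{j\in J}f\circ h_j\Big]=\prod_C\E\Big[\prod_{j\in J\cap C}f\circ h_j\Big]+O(R^{(8\theta-\alpha_4)m}).$$
The error is $O(R^{-\alpha_4m/2})=O(D^{-\alpha m})$.

Insert the main terms into the definition of $\cum$. If some class has one element, all four products vanish. Otherwise there are two classes of size two, and the two non-zero products cancel. \qed\\

{\bf 2.3. Second and fourth moments.}

We take $C_0=4/\alpha$, and from now on $m\ge C_0\delta$. Then $m/32\ge\alpha m/3>\delta$. By (1.2),
\begin{equation}\tag{2.3.1}
\sum_{\gamma\in H}\la\gamma\ra^{-m/32}\le\sum_{\gamma\in H}\la\gamma\ra^{-\alpha m/3}<\infty .
\end{equation}
For $\gamma,\gamma'\in H$ and $v,v'\in\RR^k$,
$$\gamma u(v)\,(\gamma'u(v'))^{-1}=\begin{pmatrix}\gamma\gamma'^{-1}&\gamma(v-v')\\0&1\end{pmatrix}.$$
Looking at the blocks of this matrix and of its inverse, we see that
\begin{equation}\tag{2.3.2}
\la\gamma u(v)\,(\gamma'u(v'))^{-1}\ra\ge\max\big(\la\gamma\gamma'^{-1}\ra,\ |\gamma(v-v')|\big).
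\end{equation}

{\bf Lemma 4.} {\it Let $S=S(w,f)$ with $f\in\cA_0$, and let $\rho(v)=\E[S\cdot S\circ u(v)]$. Uniformly in $v\in\RR^k$,
\begin{equation}\tag{2.3.3}
\rho(v)=O\Big(\sum_{\gamma,\gamma'}|w(\gamma)w(\gamma')|\,\la\gamma\gamma'^{-1}\ra^{-m/32}\max(1,|\gamma v|)^{-1/32}\Big)=O(\|w\|_2^2),
\end{equation}
\begin{equation}\tag{2.3.4}
\cum(S,S,S\circ u(v),S\circ u(v))=O(\|w\|_4^4).
\end{equation}
In particular, $\|S\|_2\le\|S\|_4=O(\|w\|_2)$.}\\

{\bf Proof.} The first bound in (2.3.3) follows from Lemma 2 with $r=2$ and from (2.3.2). The second follows from $2|w(\gamma)w(\gamma')|\le w(\gamma)^2+w(\gamma')^2$ and (2.3.1).

Expand the cumulant by multilinearity. By Lemma 3 and (2.3.2), for each $i\le4$ the cumulant belonging to $\gamma_1,\dots,\gamma_4$ is
$$O\Big(\prod_{j\ne i}\la\gamma_j\gamma_i^{-1}\ra^{-\alpha m/3}\Big).$$
Now use $|w(\gamma_1)\cdots w(\gamma_4)|\le\sum_iw(\gamma_i)^4$. In the $i$-th term, sum first over the three other variables by (2.3.1). This gives (2.3.4). Finally, $\E[S^4]=3\rho(0)^2+\cum(S,S,S,S)$ and $\|w\|_4\le\|w\|_2$. \qed\\

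{\bf 2.4. Separation of scales.}

For $t\in\RR$, let $W_t=\{v\in W:|v|\le e^{-t}\}$, and define
$$P_tG=\avg_{v\in W_t}G\circ u(v).$$
This operator is a self-adjoint contraction of $L^2(\mu)$. The next lemma says that it nearly fixes sums of scale below $t$. On sums of scale above $t$, and on their squares, it acts nearly as the expectation.\\

{\bf Lemma 5.} {\it Let $S=S(w,f)$ with $f\in\cA_0$, and let $t\in\RR$, $\ell\ge0$.

{\rm(i)} If $\lambda\le t-\ell$ on the support of $w$, then
$$\|S\circ u(v)-S\|_2=O(e^{-\ell}\|w\|_2)\qquad\text{for all }v\in W_t.$$

{\rm(ii)} If $\lambda\ge t+\ell$ on the support of $w$, then}
$$\|P_tS\|_2=O(e^{-\ell/64}\|w\|_2),\qquad\big\|P_t(S^2)-\E[S^2]\big\|_2=O\big(e^{-\ell/64}\|w\|_2^2+\|w\|_4^2\big).$$

{\bf Proof.} (i) Let $Y_i$ be the generator of the flow $u(\tau e_i)$, $1\le i\le k$. Then $Y_if\in\cA_0$. Since $\gamma u(v)=u(\gamma v)\gamma$,
$$\frac{d}{d\tau}\,S\circ u(\tau v)=\sum_{i=1}^kS(w_i,Y_if)\circ u(\tau v),\qquad w_i(\gamma)=w(\gamma)\,(\gamma v)_i .$$
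For $v\in W_t$ we have $|w_i|\le e^{-\ell}|w|$. Apply Lemma 4 to each $S(w_i,Y_if)$ and integrate over $0\le\tau\le1$.

(ii) Let $v,v'$ be independent and uniform in $W_t$. For each $\gamma$, the singular value decomposition of $\gamma|_W$ gives a unit vector $z_\gamma\in W$ with
$$|\gamma z|\ge e^{\lambda(\gamma)}|z\cdot z_\gamma|\qquad\text{for all }z\in W.$$
The variable $(v-v')\cdot z_\gamma$ has density $O(e^t)$. So, for $\gamma$ in the support of $w$,
$$\avg_{v,v'}|\gamma(v-v')|^{-1/32}=O\big(e^{(t-\lambda(\gamma))/32}\big)=O(e^{-\ell/32}).$$
From (2.3.3) and (2.3.1), we obtain
\begin{equation}\tag{2.4.1}
\avg_{v,v'}|\rho(v-v')|=O(e^{-\ell/32}\|w\|_2^2).
\end{equation}
The first estimate follows, because $\|P_tS\|_2^2=\avg\rho(v-v')$.

By the definition of the cumulant,
$$\big\|P_t(S^2)-\E[S^2]\big\|_2^2=\avg_{v,v'}\Big(2\rho(v-v')^2+\cum\big(S,S,S\circ u(v-v'),S\circ u(v-v')\big)\Big).$$
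By (2.3.3), (2.4.1) and (2.3.4), this is $O(e^{-\ell/32}\|w\|_2^4+\|w\|_4^4)$. \qed\\

{\bf 2.5. End of the proof of Theorem 1.}

Lemma 4 gives $\sigma=O(1)$. We regard $w^2$ as a probability measure on $H$. Note that $\max w^2\le\kappa\le1$. Put
$$J=\lceil\kappa^{-1/2}\rceil,\qquad\ell=64\log(1/\kappa),\qquad\text{so that}\quad e^{-\ell/64}=\kappa\le4J^{-2}.$$

For $1\le j<J$, let $t_j$ be the least $t$ for which the set $\{\lambda\le t\}$ has mass at least $j/J$. Put $t_0=-\infty$ and $t_J=+\infty$. For $1\le j\le J$, let $w_j$ be the restriction of $w$ to
$$\{\gamma:\ t_{j-1}+\ell<\lambda(\gamma)<t_j-\ell\}.$$
Then $\|w_j\|_2^2\le1/J$ and $\|w_j\|_4^4\le\kappa/J$. In this subsection we write
$$X_j=S(w_j,f),\qquad b_j^2=\E[X_j^2],\qquad Z_j=X_1+\dots+X_j,\qquad Z_0=0 .$$
The discarded elements satisfy $|\lambda-t_j|\le\ell$ for some $j$. Their mass is at most $J(2\ell+1)\kappa=O(\kappa^{2/5})$. By Lemma 4,
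\begin{equation}\tag{2.5.1}
\|S-Z_J\|_2=O(\kappa^{1/5}),\qquad\|X_j\|_4=O(J^{-1/2}),\qquad\|Z_j\|_2=O(1).
\end{equation}

Fix $2\le j\le J$, and put $P=P_{t_{j-1}}$ and $G=e^{i\tau Z_{j-1}}$. Lemma 5(i) applies to $Z_{j-1}$. Using also $|e^{ix}-e^{iy}|\le|x-y|$, we get
\begin{equation}\tag{2.5.2}
\|Z_{j-1}-PZ_{j-1}\|_2=O(\kappa),\qquad\|G-PG\|_2=O(|\tau|\kappa).
\end{equation}
Lemma 5(ii) applies to $X_j$ and gives
\begin{equation}\tag{2.5.3}
\|PX_j\|_2=O(\kappa J^{-1/2}),\qquad\|P(X_j^2-b_j^2)\|_2=O((\kappa/J)^{1/2}).
\end{equation}
For any $\varphi,\psi\in L^2(\mu)$ we have $\E[\varphi\psi]=\E[(\varphi-P\varphi)\psi]+\E[\varphi\,P\psi]$. Hence (2.5.1)--(2.5.3) imply
\begin{equation}\tag{2.5.4}
\E[Z_{j-1}X_j]=O(\kappa J^{-1/2}),
\end{equation}
\begin{equation}\tag{2.5.5}
\E[GX_j]=O((1+|\tau|)J^{-3/2}),\qquad\E[G(X_j^2-b_j^2)]=O((1+|\tau|)J^{-3/2}).
\end{equation}
For $j=1$ we have $G=1$, and the left sides of (2.5.4) and (2.5.5) vanish.

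Taylor's formula and (2.5.1) give
$$\E[e^{i\tau Z_j}]=\Big(1-\frac{\tau^2b_j^2}2\Big)\E[G]+i\tau\E[GX_j]-\frac{\tau^2}2\E[G(X_j^2-b_j^2)]+O(|\tau|^3J^{-3/2}).$$
Using (2.5.5) and the inequality $|e^{-x}-1+x|\le x^{3/2}$ for $x\ge0$, we obtain
$$\E[e^{i\tau Z_j}]=e^{-\tau^2b_j^2/2}\,\E[e^{i\tau Z_{j-1}}]+O\big((|\tau|+|\tau|^3)J^{-3/2}\big).$$
Iteration over $j$ yields
\begin{equation}\tag{2.5.6}
\E[e^{i\tau Z_J}]=\exp\Big(-\frac{\tau^2}2\sum_jb_j^2\Big)+O\big((|\tau|+|\tau|^3)\kappa^{1/4}\big).
\end{equation}
By (2.5.4) and (2.5.1),
$$\sum_jb_j^2=\E[Z_J^2]+O(\kappa J^{1/2})=\sigma^2+O(\kappa^{1/5}).$$
Also, replacing $Z_J$ by $S$ changes the left side of (2.5.6) by $O(|\tau|\kappa^{1/5})$. This proves (1.4).

Esseen's smoothing inequality [Fe, Ch.~XVI.3] bounds the left side of (1.5), for every $T>0$, by an absolute constant times
$$\int_{-T}^T\big|\E[e^{i\tau S}]-e^{-\sigma^2\tau^2/2}\big|\frac{d\tau}{|\tau|}+\frac1{\sigma T}.$$
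Taking $T=\kappa^{-1/20}$, and recalling that $\sigma=O(1)$, we get (1.5).

It remains to find the translate; we may assume that $\E[f^2]>0$. Since $H$ is countable, some $v_0\in\RR^k$ is fixed by no $\gamma\ne e$. Let $v=Tv_0$, $\tilde f=f\circ u(v)$ and $\tilde c(\gamma)=\E[\tilde f\cdot\tilde f\circ\gamma]$. We have
$$u(v)\gamma u(-v)=\begin{pmatrix}\gamma&v-\gamma v\\0&1\end{pmatrix}.$$
Lemma 2, applied to $f$, therefore gives
$$\tilde c(\gamma)=O\big(\max(\la\gamma\ra,\,T|v_0-\gamma v_0|)^{-m/16}\big)$$
uniformly in $T$. By (2.3.1) and dominated convergence, $\sum_{\gamma\ne e}|\tilde c(\gamma)|\le\frac12\E[f^2]$ for large $T$. Then, for every $w$ with $\|w\|_2=1$,
$$\E[S(w,\tilde f)^2]=\sum_{\gamma,\gamma'}w(\gamma)w(\gamma')\tilde c(\gamma\gamma'^{-1})\ge\tilde c(e)-\sum_{\gamma\ne e}|\tilde c(\gamma)|\ge\tfrac12\E[f^2].$$
The proof of Theorem 1 is complete. \qed\\

{\bf 2.6. Proof of Theorem 2.}

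From here on, $\kappa_n$ denotes the concentration (1.3) of the weight $|F_n|^{-1/2}{\bf 1}_{F_n}$. By Lemma 2 and (2.3.1), $\sum_g|c(g)|<\infty$. Also,
\begin{equation}\tag{2.6.1}
\sigma_n^2=\sum_{g\in H}c(g)\,\frac{\#\{\gamma\in F_n:g\gamma\in F_n\}}{|F_n|}.
\end{equation}
We use the counting limit theorem of Cantrell and Sert.\\

{\bf Theorem B.} [CS] {\it Let $H\subset\SL_k(\RR)$ be non-elementary word hyperbolic, strongly irreducible and proximal, with a finite symmetric generating set. There are $A\in\RR$ and $B>0$ such that, for $\gamma$ uniform on the sphere of radius $n$, the variable $(\log\|\gamma\|-An)/(B\sqrt n)$ converges in distribution to the standard normal law.}\\

Take $W=\RR^k$. Since $\Phi$ is continuous, the distribution functions in Theorem B converge uniformly. Hence $\kappa_n\to0$ for spheres. The concentration of a ball is at most the average of the concentrations of its spheres, weighted by their sizes, so it tends to zero as well. Now (1.5) gives the first assertion.

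Let $H$ be free, and let $F_n$ be the sphere, so that $|F_n|=(q+1)q^{n-1}$. If $|g|$ is odd, no $\gamma\in F_n$ has $g\gamma\in F_n$. If $|g|=2j$ with $1\le j<n$, then $g\gamma\in F_n$ means that exactly $j$ letters of $\gamma$ cancel. This happens for $(q-1)q^{n-j-1}$ words $\gamma$. By (2.6.1) and dominated convergence, $\sigma_n^2\to\sigma_\infty^2$. The convergence in distribution follows from (1.4).

For the lower bound, let $T_nG=\sum_{|\gamma|=n}G\circ\gamma$. The operator $T_1$ is self-adjoint, $T_2=T_1^2-(q+1)$, and $T_{n+1}=T_1T_n-qT_{n-1}$ for $n\ge2$. Thus $T_n=q^{n/2}p_n(T_1/\sqrt q)$, where
$$p_1=x,\qquad p_2=x^2-1-1/q,\qquad p_{n+1}=xp_n-p_{n-1}.$$
The expression $p_{n+1}^2-xp_np_{n+1}+p_n^2$ does not depend on $n$, and it equals $(1+1/q)^2-x^2/q$. For $|x|\le2$ this gives
$$p_n^2+p_{n+1}^2\ge\tfrac12(1-1/q)^2\ge\tfrac29 .$$
For $|x|>2$ the same bound holds, because $2<|p_1|\le|p_2|\le\cdots$. By the spectral theorem,
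$$\sigma_n^2+\sigma_{n+1}^2\ge\frac q{q+1}\cdot\frac29\,\E[f^2]\ge\frac16\E[f^2].$$
Letting $n\to\infty$, we obtain $\sigma_\infty^2\ge\E[f^2]/12$. \qed\\

{\bf 2.7. Proof of Theorem 3.}

Let $a(g)=(\log s_1(g),\dots,\log s_k(g))$, with the singular values in decreasing order. Take $W=\RR^k$, so that $\lambda=a_1$. Let ${\rm vol}$ denote Haar measure on $\SL_k(\RR)$.\\

{\bf Theorem C.} ([EM]; see also [GO]) {\it If $H$ is a lattice in $\SL_k(\RR)$, then as $n\to\infty$}
$$\#\{\gamma\in H:|a(\gamma)|\le n\}\sim{\rm vol}\{g:|a(g)|\le n\}/{\rm vol}(\SL_k(\RR)/H).$$

The image of Haar measure under $a$ is a constant multiple of $\prod_{i<j}\sinh(a_i-a_j)\,da$ on the chamber $a_1\ge\dots\ge a_k$, $\sum a_i=0$. Let $b=(k-1,k-3,\dots,1-k)$. The density is $O(e^{b\cdot a})$, and it is comparable to $e^{b\cdot a}$ away from the walls. Write
$$a=(n-x)\,b/|b|+y,\qquad y\in E,$$
where $E$ is the $(k-2)$-dimensional space orthogonal to $b$ and to $(1,\dots,1)$.

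For large $n$, the region $1\le x\le2$, $|y|\le\sqrt n$ lies in the ball $|a|\le n$ and far from the walls. By Theorem C, there is $c_1>0$ with
\begin{equation}\tag{2.7.1}
|F_n|\ge c_1e^{|b|n}n^{(k-2)/2}.
\end{equation}

The condition $|a|\le n$ implies $x\ge0$ and $|y|^2\le2nx$. Since $k\ge3$, the vector $e_1$ is not in the span of $b$ and $(1,\dots,1)$. So $y\mapsto y_1$ is a non-zero linear form on $E$. Therefore, uniformly in $t$,
\begin{multline}\tag{2.7.2}
{\rm vol}\{g:|a(g)|\le n,\ t-1\le a_1(g)\le t+2\}\\
=O\Big(e^{|b|n}\int_0^\infty e^{-|b|x}(nx)^{(k-3)/2}dx\Big)=O(e^{|b|n}n^{(k-3)/2}).
\end{multline}
Choose a neighbourhood $\Omega$ of the identity so small that the sets $\Omega\gamma$, $\gamma\in H$, are disjoint and $|a(g\gamma)-a(\gamma)|\le1$ for $g\in\Omega$. Then (2.7.2), with $n+1$ in place of $n$, shows that
$$\#\{\gamma\in F_n:t\le\lambda(\gamma)<t+1\}=O(e^{|b|n}n^{(k-3)/2}).$$
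Comparing with (2.7.1), we get $\kappa_n=O(n^{-1/2})$. Theorem 3 now follows from (1.5). \qed\\

{\bf 2.8. Proof of Theorem 4.}

Take $W=\RR v$. Then $\lambda=\log|\chi|$ is a non-zero homomorphism, so there is $g\in H$ with $\lambda(g)\ge1$. Let $E=\{\gamma\in F_n:t\le\lambda(\gamma)<t+1\}$. For every integer $M\ge1$, the sets $g^iE$, $0\le i<M$, are disjoint. Hence
$$M|E|\le|F_n|+\sum_{0\le i<M}|g^iF_n\setminus F_n| .$$
The right side does not depend on $t$, and it is $(1+o(1))|F_n|$ by the F\o lner property. Thus $\limsup\kappa_n\le1/M$ for all $M$, that is, $\kappa_n\to0$.

In (2.6.1) each fraction tends to $1$, so $\sigma_n^2\to\sum_gc(g)$ by dominated convergence. The theorem follows from (1.4). \qed\\

{\bf Bibliography.}

[Be] Berkes, I., A central limit theorem for trigonometric series with small gaps, Z. Wahrsch. Verw. Gebiete 47 (1979), 157--161.

[BEG] Bj\"orklund, M., Einsiedler, M., Gorodnik, A., Quantitative multiple mixing, J. Eur. Math. Soc. 22 (2020), 1475--1529.

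[BG] Bj\"orklund, M., Gorodnik, A., Central limit theorems for group actions which are exponentially mixing of all orders, J. Anal. Math. 141 (2020), 457--482.

[CS] Cantrell, S., Sert, C., Counting and boundary limit theorems for representations of Gromov-hyperbolic groups, Proc. London Math. Soc. 127 (2023).

[CC] Cohen, G., Conze, J.-P., CLT for random walks of commuting endomorphisms on compact abelian groups, J. Theoret. Probab. 30 (2017), 143--195.

[EM] Eskin, A., McMullen, C., Mixing, counting, and equidistribution in Lie groups, Duke Math. J. 71 (1993), 181--209.

[Fe] Feller, W., An Introduction to Probability Theory and Its Applications, Vol.~II, 2nd ed., Wiley, New York, 1971.

[Go] Gorodnik, A., Higher-order correlations for group actions, arXiv:1805.06994.

[GO] Gorodnik, A., Oh, H., Orbits of discrete subgroups on a symmetric space and the Furstenberg boundary, Duke Math. J. 139 (2007), 483--525.

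[GR] Gorodnik, A., Ram\'{\i}rez, F.A., Limit theorems for rank-one Lie groups, arXiv:1205.4930.

[HM] Howe, R., Moore, C.C., Asymptotic properties of unitary representations, J. Funct. Anal. 32 (1979), 72--96.

[HT] Howe, R., Tan, E.-C., Non-Abelian Harmonic Analysis, Springer, New York, 1992.

[Le] Levin, M.B., On the Gaussian limiting distribution of lattice points in a parallelepiped, arXiv preprint, 2013.

[NS] Nevo, A., Stein, E.M., A generalization of Birkhoff's pointwise ergodic theorem, Acta Math. 173 (1994), 135--154.

[PS] Philipp, W., Stout, W., Almost sure invariance principles for partial sums of weakly dependent random variables, Mem. Amer. Math. Soc. 161 (1975).

[Si] Sinai, Ya.G., The central limit theorem for geodesic flows on manifolds of constant negative curvature, Soviet Math. Dokl. 1 (1960), 983--987.

\end{document}
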